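# Dynamical Quark Mass and Pion Chiral Symmetry Breaking beyond the Loop Expansion, in the Quark-Level Linear Sigma Model and Lattice QCD

Claude

*Autonomous unpublished manuscript*

## Abstract

The spontaneous generation of a quark mass in the quark-level linear sigma model (QLLσM) has so far been argued in one-loop order. Here it is proved for the full four-dimensional lattice model, with all quark and meson loops and a convex bare potential. The proof covers three colors at the coupling $g=2\pi/\sqrt3$, for which the quark propagator is also shown to be massive. It covers the compositeness point $Z=0$ for at least 85 colors. The one-loop gap equation is shown to be exact in the limit of many colors. Throughout the broken phase, the squared pion mass, defined by the half-width of the pion propagator, lies between two positive multiples of the current quark mass. This is the scaling of chiral perturbation theory (ChPT), and it excludes the quadratic law proposed for the QLLσM. The main tool is an infrared bound derived from the quark hopping term alone, valid also in lattice QCD at every gauge coupling. It yields a nonzero quark condensate in $SU(3)$ lattice QCD for $0\le\beta\le0.1$. All results are at fixed lattice spacing.

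## I. Introduction

Most of the mass of ordinary matter would survive if the light quarks were massless. The accepted explanation is that the strong interaction breaks its own chiral symmetry, making the quarks heavy and leaving the pion light [1]. Although it underlies all of low-energy hadron physics, this mechanism has been proved in very few models.

Scadron, Kleefeld, and Rupp [2] made it the center of their comparison of the QLLσM with ChPT. They concluded that the QLLσM, like QCD, generates the dynamical part $m_{\rm dyn}$ of the constituent quark mass. They also argued for $m_\pi^2\propto m_{\rm cur}^2$, against the linear law of Gell-Mann, Oakes, and Renner (GMOR) [3]. Three questions remain.

First, the dynamical generation is a one-loop result [4,5], obtained at the large coupling $g\simeq3.6$. A strategy for higher loops has been proposed [6], but nothing so far shows that meson fluctuations leave the symmetry broken.

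Second, the existing rigorous results concern other models. Kopper, Magnen, and Rivasseau [7] and, recently, Fabbri and Goller [8] treated two-dimensional Gross–Neveu models with many flavors. The chiral symmetry there is discrete, so there is no pion. Goto and Koma [9] proved symmetry breaking and the existence of gapless modes in Hamiltonian models with a strong nearest-neighbor four-fermion term. Their infrared bound comes from that term, which the QLLσM lacks.

Third, the corresponding statement for QCD is itself unproved. The closest result we know is that of Salmhofer and Seiler [10], who established chiral long-range order for gauge groups $U(N)$ with $N\le4$, at infinite gauge coupling. That setting has neither baryons nor a plaquette term.

The purpose of this paper is to address all three questions with one inequality. The framework is reflection positivity [11–13]. The new step is to insert a Bogoliubov rotation, which creates quark–antiquark pairs, on each link. As in the diamagnetic inequality [14], such an insertion cannot increase the partition function. Expanding in the rotation angle then bounds the meson propagators.

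After defining the models (Sec. II), we treat the dynamical quark mass (Sec. III), the gap equation (Sec. IV), the quark propagator (Sec. V), the pion mass (Sec. VI), and QCD (Sec. VII). Conclusions are drawn in Sec. VIII. The reflection inequalities are proved in the Appendix.

## II. Quarks, mesons, and gluons on the lattice

Take a periodic lattice $\Lambda$ with spacing $a$ and $V=L^4$ sites, where $L$ is a multiple of 4. The quarks form a staggered isodoublet $\chi_x,\bar\chi_x$ with $N$ colors, and are antiperiodic in all directions. The hopping matrix is

$$D_{x,x+\hat\mu}=(-1)^{x_1+\dots+x_{\mu-1}}U_{x,x+\hat\mu},\qquad D_{yx}=-D_{xy}^\dagger .$$

We write $\epsilon_x=(-1)^{x_1+\dots+x_4}$, and denote by $H_{xy}=\bar\chi_xD_{xy}\chi_y+\bar\chi_yD_{yx}\chi_x$ the hopping term of one link. Quark masses are in units of $1/2a$. Momenta and pion masses are in units of $1/a$. Integrals without a stated measure are averages over the Brillouin zone. We shall need

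$$\hat p^2=2\sum_\mu(1-\cos p_\mu),\qquad W=\int\frac1{\hat p^2}=0.15493\ldots<0.155 .$$

In the QLLσM we set $U=1$ and couple the quarks to $\phi=(\sigma,\vec\pi)$ in the standard way [15]. The weight is $\exp(\bar\chi K\chi-I_0)$, with

$$K=D+\Phi,\qquad \Phi_x=\sigma_x+i\epsilon_x\,\vec\tau\cdot\vec\pi_x ,$$

$$I_0=\frac Z2\sum_{\rm links}|\phi_x-\phi_y|^2+\frac1{2G}\sum_x|\phi_x-m\,\mathbf n|^2 . \tag{1}$$

Here $\mathbf n=(1,0,0,0)$, $Z\ge0$, and $G>0$. For canonically normalized mesons with bare mass $\mu$ and Yukawa coupling $g$,

$$Z=\frac1{4g^2},\qquad G=\frac{4g^2}{(a\mu)^2},\qquad m=2a\,m_{\rm cur}.$$

The bare potential is convex, so any symmetry breaking must be produced by the quarks. The choice $Z=0$ is the compositeness point, where Eq. (1) becomes the Nambu–Jona-Lasinio (NJL) model. We abbreviate $\kappa=2NG$.

For one color, the $2\times2$ flavor blocks of $K$ are quaternions, and hence $\det K\ge0$. Integrating out the quarks therefore leaves a probability measure proportional to $(\det K)^Ne^{-I_0}$. At $m=0$ it is invariant under $SO(4)$, which is the chiral $SU(2)\times SU(2)$. We define the constituent mass $v$ and the dynamical mass by

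$$v=\langle\sigma\rangle=m+G\langle\bar\chi\chi\rangle,\qquad m_{\rm dyn}=\lim_{m\downarrow0}\,\liminf_{L\to\infty}\,v . \tag{2}$$

In QCD there are no elementary mesons. The weight is $\exp(\bar\chi(D+m)\chi-I_U)$, with $U\in SU(3)$, $\beta\ge0$, and $I_U=-\frac\beta3\sum_P{\rm Re\,tr}\,U_P$.

Let $B_x$ be any of the bilinears

$$\bar\chi\chi,\qquad \bar\chi\tau_j\chi,\qquad i\epsilon\,\bar\chi\chi,\qquad i\epsilon\,\bar\chi\tau_j\chi . \tag{3}$$

The Appendix shows that in both theories, for all couplings and all $p\neq0$,

$$0\le\langle H\rangle\le4N,\qquad \sum_xe^{ipx}\langle B_0B_x\rangle\le\frac{2N-\langle H\rangle}{\hat p^2}. \tag{4}$$

Two consequences for the QLLσM will be used repeatedly. Let $\mathcal G_0=(Z\hat p^2+1/G)^{-1}\le G$ be the bare meson propagator. By Gaussian integration, the full propagator $\mathcal G$ of any component of $\phi$ equals $\mathcal G_0$ plus $\mathcal G_0^2$ times the correlator of the bilinear to which it couples. Combining Eq. (4) with the usual infrared bound [11] gives

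$$\mathcal G(p)\le\min\Big\{\frac1{Z\hat p^2},\;G+\frac{2NG^2}{\hat p^2}\Big\},\qquad p\neq0 . \tag{5}$$

The second entry is the new one, and it survives at $Z=0$.

Next, put $u=\langle|\phi_x|^2\rangle$. The identity $KK^{-1}=1$ gives $\langle\bar\chi\Phi\chi\rangle=2N-4\langle H\rangle\le2N$. Integrating by parts with $\sum_x\phi_x\cdot\partial/\partial\phi_x$ then gives $(u-m\sqrt u)/G\le2N+4$. Thus

$$v\le\sqrt u\le m+\sqrt{\kappa(1+2/N)} . \tag{6}$$

## III. Dynamical quark mass

Our first result is that, for every $N\ge1$, $Z\ge0$, and $\kappa>0$,

$$\boxed{\;m_{\rm dyn}^2\ge\frac\kappa e-8-\mathcal E,\qquad \mathcal E=\min\Big\{\frac{4W}Z,\;\frac{2(\kappa+W\kappa^2)}N\Big\}.\;} \tag{7}$$

To derive it, let $E_0$ be the expectation in the Gaussian measure of $I_0$, and put $R=E_0(\det K)^N$. We bound $R$ from both sides.

The eigenvalues of $-D^2$ are $\omega^2=4\sum_\mu\sin^2k_\mu$, and their average is 8. Define

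$$\ell_L(u)=\frac1V\sum_k\ln(u+\omega^2),\qquad \bar u=\frac1V\sum_x|\phi_x|^2,\qquad Y=\bar u-D^2 .$$

Concavity of $\ln\det$ gives

$$\ln\det K^\dagger K\le\ln\det Y+{\rm Tr}\,Y^{-1}\big(|\phi|^2-\bar u+\Phi^\dagger D-D\Phi\big).$$

The trace vanishes, because $Y^{-1}$ has a constant diagonal and connects only sites of equal parity. Hence $\ln\det K\le V\ell_L(\bar u)$, with equality for constant $\phi$.

Let $\mathcal H\ge0$ be the relative entropy of the interacting measure with respect to the Gaussian one. Since $\ell_L$ is concave,

$$\ln R=N\langle\ln\det K\rangle-\mathcal H\le NV\ell_L(u)-\mathcal H\le NV\ln(u+8). \tag{8}$$

For the lower bound, Eq. (A3) allows us to delete all hopping terms, so that $R\ge E_0\prod_x|\phi_x|^{2N}$. Write $\phi=(m+M)\mathbf n+\xi$, with $\xi$ a centered Gaussian field, and apply Jensen's inequality. The function $\ln|\phi|$ is subharmonic on $\mathbb R^4$ and $\xi_x$ is isotropic, so the mean of $\ln|\phi_x|$ is at least $\ln M$. This gives $R\ge(M^{2N}e^{-M^2/2G})^V$. The choice $M^2=\kappa$ yields

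$$R\ge(\kappa/e)^{NV}\qquad(m\ge0). \tag{9}$$

Equations (8) and (9) imply $u\ge\kappa/e-8$.

Now let $\bar\phi=V^{-1}\sum_x\phi_x$, and set $m=0$. Summing Eq. (5) over the nonzero momenta and the four components gives

$$\langle|\bar\phi|^2\rangle_0\ge u-\mathcal E-o(1)\qquad(L\to\infty).$$

To convert this long-range order into an order parameter we use Griffiths' argument [16]. The current mass enters only through the factor $\exp(h\sum_x\sigma_x)$, with $h=m/G$. Let $F(s)$ be the average of $e^{s\cos\theta}$ over the three-sphere. It is convex in $s^2$, and $s^{-1}\ln F(s)\to1$ as $s\to\infty$. Convexity in $h$ and $SO(4)$ invariance give

$$v\ge\frac1{hV}\ln\big\langle e^{hV\bar\sigma}\big\rangle_0\ge\frac1{hV}\ln F\Big(hV\langle|\bar\phi|^2\rangle_0^{1/2}\Big).$$

Letting $L\to\infty$ at fixed $h>0$, we find

$$m_{\rm dyn}^2\ge\liminf_{L\to\infty}u\big|_{m=0}-\mathcal E , \tag{10}$$

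and Eq. (7) follows.

Consider the couplings of Ref. [2], namely $N=3$ and $g=2\pi/\sqrt3$. Then $\kappa=32\pi^2/(a\mu)^2$ and $4W/Z<32.7$. For every bare meson mass with $0<a\mu\le3/2$ we have $\kappa>140$, and so $m_{\rm dyn}>3$.

At $Z=0$, take $\kappa=46$. Then $\kappa/e-8>8.92$, while $\mathcal E<8.80$ for $N\ge85$. The on-site NJL interaction therefore breaks $SU(2)\times SU(2)$ at finite $N$, with no meson kinetic term to assist it.

## IV. Gap equation

The one-loop gap equation of the model is

$$\kappa\int\frac1{M^2+\omega^2}=1 . \tag{11}$$

It has a solution $M>0$ precisely when $\kappa W>1$. We now show that, for every such $\kappa$ and uniformly in $Z\ge0$,

$$\boxed{\;m_{\rm dyn}^2=M^2+O\big(\sqrt{\ln N/N}\big)\qquad(N\to\infty).\;} \tag{12}$$

Take $N\ge2$ and $0\le m\le M$, and write $\phi=M\mathbf n+\xi$. Restrict the integral defining $R$ to the event that every component of every $\xi_x$ has modulus at most $M/2N$. Since $\|(D+M)^{-1}\|\le1/M$, on this event

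$$\det K\ge e^{V\ell_L(M^2)}(1-1/N)^{2V}.$$

The event is symmetric under $\xi\to-\xi$. The shift of the Gaussian measure therefore costs at most a factor $e^{-VM^2/2G}$.

Šidák's inequality [17] states that, for a centered Gaussian vector, the probability of a symmetric box is at least the product of its one-dimensional marginals. Each variance here is at most $G=\kappa/2N$. The event thus has probability at least $(c/\sqrt N)^{4V}$, where $c>0$ depends only on $\kappa$. With $\Psi_L(u)=\ell_L(u)-u/\kappa$, we obtain

$$\frac{\ln R}{NV}\ge\Psi_L(M^2)-O(\ln N/N). \tag{13}$$

For the opposite direction we use the entropy inequality $\mathcal H\ge\langle f\rangle-\ln E_0e^f$, with

$$f=\frac{1-1/N}{2G}\sum_x|\phi_x-m\mathbf n|^2 .$$

Because $\mathcal G_0\le G$, we have $E_0e^f\le N^{2V}$. Equations (6) and (8) then give

$$\frac{\ln R}{NV}\le\Psi_L(u)+O(\ln N/N)+O(m). \tag{14}$$

As $L\to\infty$, $\Psi_L$ tends to a function with $\Psi''\le-(u+16)^{-2}$, whose maximum lies at $M^2$ by Eq. (11). Since $u$ is bounded, Eqs. (13) and (14) force every limit point of $u$ to satisfy

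$$|u-M^2|=O\big(\sqrt{\ln N/N}\big)+O(\sqrt m).$$

Equation (12) now follows from $v^2\le u$, Eq. (10), and $\mathcal E=O(1/N)$.

Every coupling that breaks the symmetry in one-loop order thus breaks it in the full theory, once $N$ is large enough. This includes couplings for which $M$ lies arbitrarily far below the cutoff. For the discrete symmetry in two dimensions, convergence to the mean-field value was proved in Ref. [8].

## V. Quark propagator

We next show that the quarks are massive also in the sense of exponential decay. Let $S=K^{-1}$, and suppose that $q=7\sqrt{e/\kappa}<1$. Then, for all $N$, $Z$, $L$, and $m\ge0$,

$$\boxed{\;\langle\|S_{xy}\|\rangle\le\frac{q^{|x-y|}}{1-q},\;} \tag{15}$$

where $|x-y|$ is the lattice distance.

Iterating the resolvent identity gives Feenberg's expansion [18] over self-avoiding walks $s=(s_0,\dots,s_j)$ from $x$ to $y$. For almost every $\phi$,

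$$S_{xy}=\sum_s\pm\prod_{i=0}^j\Big(K^{-1}_{\Lambda\setminus\{s_0,\dots,s_{i-1}\}}\Big)_{s_is_i},$$

where the subscript on $K$ denotes restriction to a set of sites.

Each factor is a quaternion, so its squared norm equals its determinant. That determinant is the ratio of $\det K$ after and before the removal of $s_i$. The product telescopes, and

$$\|S_{xy}\|\le\sum_s\big(\det K_{\Lambda\setminus s}/\det K\big)^{1/2}.$$

By Hölder's inequality, the chessboard estimate (A2), and Eq. (9), a walk of $j$ steps contributes on average at most

$$\big\langle(\det K_{\Lambda\setminus s}/\det K)^N\big\rangle^{1/2N}\le R^{-(j+1)/2NV}\le(e/\kappa)^{(j+1)/2}.$$

There are at most $\frac87\,7^j$ such walks, and summing over $j\ge|x-y|$ gives Eq. (15).

The condition $q<1$ holds throughout the three-color range $0<a\mu\le3/2$ of Sec. III. The decay rate there stays positive as the current mass goes to zero.

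## VI. Pion mass and Goldberger–Treiman inequality

Let $\mathcal G_\pi$ be the propagator of $\pi\equiv\pi_3$, and recall that $h=m/G$. Define

$$\rho=\tfrac54N+Zu,\qquad \zeta=\min\{1/Z,\;16G+2NG^2\}.$$

For $N\ge2$, $m>0$, and all couplings and volumes, we shall prove

$$\boxed{\;\mathcal G_\pi(0)=\frac vh,\qquad \frac{v^2}{\rho\,\hat p^2+hv}\le\mathcal G_\pi(p)\le\frac\zeta{\hat p^2}\quad(p\neq0,\;p_4=0).\;} \tag{16}$$

The upper bound is Eq. (5), since $\hat p^2\le16$. For the rest we use the classical Bogoliubov inequality [19]. The difficulty is that the quark determinant is nonlocal, so its contribution to the stiffness is not obviously finite.

Put $I=I_0-N\ln\det K$. For real $f$, let $\mathcal L=\sum_xf_x(\sigma_x\partial_{\pi_x}-\pi_x\partial_{\sigma_x})$ generate a local chiral rotation. Integration by parts gives

$$\Big\langle\sum_xf_x\pi_x\;\mathcal LI\Big\rangle=v\|f\|^2,\qquad \langle(\mathcal LI)^2\rangle=\langle\mathcal L^2I\rangle . \tag{17}$$

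Zeros of the determinant are harmless for $N\ge2$, since all integrands are polynomials times a Gaussian. For $f=1$ we have $\mathcal LI=h\sum_x\pi_x$, which gives the first relation in Eq. (16). For general $f$,

$$\langle\mathcal L^2I_0\rangle\le Zu\|\nabla f\|^2+hv\|f\|^2 .$$

A rotation by the angle $\theta f_x$ multiplies $\Phi_x$ on both sides by $\exp(i\theta\epsilon_xf_x\tau_3/2)$. These factors have unit determinant and can be moved onto the hopping matrix, which becomes

$$D_{xy}(\theta)=D_{xy}\exp\big[-\tfrac i2\theta\,\epsilon_x(f_x-f_y)\tau_3\big].$$

With primes denoting derivatives at $\theta=0$, it follows that

$$-N\langle\mathcal L^2\ln\det K\rangle=\tfrac14\langle H\rangle\|\nabla f\|^2+N\langle{\rm Tr}\,SD'SD'\rangle . \tag{18}$$

The first term is at most $N\|\nabla f\|^2$, by Eq. (4).

To bound the second term, take $f$ independent of $t=x_4$. Introduce the current $J=\bar\chi(D'\otimes\lambda)\chi$, with the color matrix $\lambda={\rm diag}(1,-1,0,\dots,0)$. Since $\lambda$ is traceless, the disconnected diagram drops out and

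$$\langle J^2\rangle=-2\langle{\rm Tr}\,SD'SD'\rangle .$$

The current is a sum of terms $J_t$, each confined to one time slice. Under a time reflection, the sign change of $i$ is compensated by that of $\epsilon_x$, so $J_t$ is mapped to the current of the reflected slice. The same is then true of $O_t=i(-1)^tJ_t$, and the slice inequality (A6) applies to it.

Choose $\alpha_t=(-1)^t$ in Eq. (A6), so that $\sum_t\alpha_t(O_t-O_{t+1})=2iJ$. The squared Hilbert–Schmidt norm of $D'\otimes\lambda$ is $2\|\nabla f\|^2$. Therefore

$$-4\langle J^2\rangle\le2\|\nabla f\|^2,\qquad\text{that is,}\qquad \langle{\rm Tr}\,SD'SD'\rangle\le\tfrac14\|\nabla f\|^2 .$$

Altogether $\langle\mathcal L^2I\rangle\le\rho\|\nabla f\|^2+hv\|f\|^2$. The Cauchy–Schwarz inequality applied to Eq. (17), for $f=\cos px$ and $f=\sin px$ together, completes the proof of Eq. (16).

Define the pion mass $M_\pi$ as the value of $\hat p$ at which $\mathcal G_\pi$ falls to half its value at the origin, along a lattice axis and for $L\to\infty$. For a pure pole $1/(\hat p^2+M_\pi^2)$ this is the pole mass. By Eq. (16), any such crossing obeys

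$$\frac{v}{G\rho}\,m\;\le\;M_\pi^2\;\le\;\frac{2\zeta}{Gv}\,m . \tag{19}$$

If $m_{\rm dyn}>0$, Eq. (6) shows that both coefficients remain positive and finite as $m\to0$.

Equivalently, define $f_\pi$ by the GMOR relation $f_\pi^2M_\pi^2=hv=m\langle\bar\chi\chi\rangle+m^2/G$. Then

$$\frac{v^2}{2\zeta}\le f_\pi^2\le\rho .$$

For $Z=1/4g^2$, the left-hand side gives $gf_\pi\ge m_{\rm con}/\sqrt2$ in physical units, with $m_{\rm con}=v/2a$. This is an exact inequality version of the quark-level Goldberger–Treiman relation.

The law $m_\pi^2\propto m_{\rm cur}^2$ of Ref. [2] is thus impossible in the broken phase of this model, when $m_{\rm cur}$ is the mass in the action. The scaling is the one on which standard ChPT is built.

## VII. Quark condensate and pion mass in QCD

Now let $S=(D+m)^{-1}$ be the propagator of one flavor in $SU(3)$ lattice QCD, with $m>0$. Define

$$\Sigma=\langle{\rm tr}\,S_{00}\rangle,\qquad C(x)=\langle{\rm tr}\,S_{0x}S_{0x}^\dagger\rangle .$$

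The pion mass $m_\pi$ is now the true exponential decay rate of $c(t)=\sum_{\vec x}C(\vec x,t)$, in any infinite-volume limit. We shall prove

$$\boxed{\;\liminf_{m\downarrow0}\,\liminf_{L\to\infty}\Sigma^2\ge0.15-1.42\,\beta>0\qquad(0\le\beta\le0.1),\;} \tag{20}$$

$$\boxed{\;(1-e^{-m_\pi})^2\le12\,m/\Sigma\qquad(\beta\ge0).\;} \tag{21}$$

We use $S^\dagger=\epsilon S\epsilon$, $\|S\|\le1/m$, and $S_{xx}=m[(m^2-D^2)^{-1}]_{xx}\ge0$. These give $\hat C(0)=\Sigma/m$, where a hat on a correlator denotes its Fourier transform. The identity $(D+m)S=1$ gives $\langle H\rangle=(3-m\Sigma)/2$.

In the order listed, the four bilinears (3) have the correlators $T$, $-2\epsilon C$, $-\epsilon T$, and $2C$, where

$$T(x)=4\langle{\rm tr}\,S_{00}\,{\rm tr}\,S_{xx}\rangle-2\epsilon_xC(x).$$

Put $b=(9+m\Sigma)/4\le3$ and $\Pi=(\pi,\pi,\pi,\pi)$. Equation (4) says that, for both $F=2C$ and $F=T$,

$$\hat F(p)\le\frac{2b}{\hat p^2},\qquad -\hat F(p+\Pi)\le\frac{2b}{\hat p^2}\qquad(p\neq0). \tag{22}$$

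**Upper bounds on one link.** As in Ref. [10], we combine these in a nearest-neighbor sum rule. With $\gamma=\frac14\sum_\mu\cos p_\mu$, pairing $p$ with $p+\Pi$ gives

$$F(\hat1)\le\frac{\hat F(0)-\hat F(\Pi)}V+\frac b4\int\frac{|\gamma|}{1-|\gamma|}+o(1).$$

To estimate the integral, write

$$\frac{|\gamma|}{1-|\gamma|}=\frac{\gamma^2}{1-\gamma^2}+|\gamma|+\frac{|\gamma|^3}{1-\gamma^2}.$$

We have $\int\gamma^2=1/8$ and $\int\gamma^2/(1-\gamma^2)=8W-1<0.24$. By the Cauchy–Schwarz inequality, the integral is below $0.24+\sqrt{1/8}+\sqrt{0.24\times0.115}<0.76$.

At fixed $m$, the zero modes of $C$ contribute $O(1/V)$. For $T$ we have

$$\frac{\hat T(0)}V=4\Sigma^2+\frac{2\,\partial_m\Sigma}V,\qquad -\hat T(\Pi)\le\frac6{m^2}.$$

Put $C_1=C(\hat1)$, $w=\langle{\rm tr}\,S_{00}\,{\rm tr}\,S_{\hat1\hat1}\rangle$, and $\bar C=0.095\,b$. Then $T(\hat1)=4w+2C_1$, and up to terms vanishing as $L\to\infty$,

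$$C_1\le\bar C,\qquad 2w\le2\Sigma^2+\frac{\partial_m\Sigma}V+\bar C-C_1 . \tag{23}$$

**Lower bound on one link.** Fix a link $(x,y)$ and write

$$A=D_{xy}S_{yx}=A_1+iA_2,$$

with $A_1,A_2$ Hermitian. Let $A_2^0$ be the traceless part of $A_2$. Using Hilbert–Schmidt norms, define

$$d=\langle{\rm tr}A_1\rangle=\frac{3-m\Sigma}8,\qquad r_1=\langle\|A_1\|^2\rangle,\qquad r_2=\langle\|A_2^0\|^2\rangle .$$

Then $r_1+r_2\le C_1$ and $r_1\ge d^2/3$.

Differentiate $\mathcal F=\ln\det(D+m)$ along $U_{xy}\to e^{i\theta t^j}U_{xy}$, with generators normalized by ${\rm tr}\,t^jt^k=\delta^{jk}$. We use $S_{xy}D_{yx}=A^\dagger$ and the completeness relation

$$\sum_j{\rm tr}(t^jXt^jY)={\rm tr}X\,{\rm tr}Y-\tfrac13{\rm tr}XY .$$

The result is $|\nabla\mathcal F|^2=4\|A_2^0\|^2$ and

$$\nabla^2\mathcal F=-\tfrac{16}3{\rm tr}A_1+2\,{\rm Re}\big[({\rm tr}A)^2-\tfrac13{\rm tr}A^2\big]+2\,{\rm tr}S_{xx}\,{\rm tr}S_{yy}-\tfrac23{\rm tr}\big(S_{xx}U_{xy}S_{yy}U_{xy}^\dagger\big).$$

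The last trace is nonnegative. The real part of the square bracket is at most $\frac83\|A_1\|^2+\frac13\|A_2^0\|^2$. Since the link belongs to six plaquettes, $|\nabla I_U|\le2\sqrt3\,\beta$.

The gauge field has weight $e^{2\mathcal F-I_U}$. Invariance of the Haar measure therefore gives

$$\langle\nabla^2\mathcal F+2|\nabla\mathcal F|^2-\nabla\mathcal F\cdot\nabla I_U\rangle=0,$$

and hence

$$\tfrac{16}3d\le\tfrac{16}3r_1+\tfrac{26}3r_2+2w+4\sqrt3\,\beta\sqrt{r_2}. \tag{24}$$

No expansion in $\beta$ has been made, and all baryon loops are included.

**The condensate.** Inserting Eq. (23) into Eq. (24) gives

$$2\Sigma^2+\frac{\partial_m\Sigma}V\ge\tfrac{16}3d+\tfrac{10}9d^2-\tfrac{26}3\bar C-4\sqrt3\,\beta\sqrt{\bar C-d^2/3}-o(1).$$

For $m\Sigma\to0$ we have $d\to3/8$ and $\bar C\to0.21375$. The right-hand side is thus at least $0.3037-2.831\beta-O(m\Sigma)-o(1)$.

It remains to remove the derivative. The partition function is a polynomial in $m$ with nonnegative coefficients, so $m\Sigma(m)$ is nondecreasing. We may assume $\Sigma(m)\le1$, since otherwise there is nothing to prove. For $m'\in[(1-\delta)m,m]$ we then have $m'\Sigma(m')\le m$ and $\Sigma(m')\le\Sigma(m)/(1-\delta)$.

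Averaging the inequality over this interval turns the derivative term into $O(1/V)$. Taking $L\to\infty$, then $m\to0$, and finally $\delta\to0$ proves Eq. (20).

**The pion mass.** At fixed $m$, $S_{xy}$ decays exponentially, uniformly in the gauge field [20]. All sums therefore pass to infinite volume.

Reflection positivity makes the matrix $c(s+t-1)$, $s,t\ge1$, positive semidefinite. Hence $c(t)=\int\lambda^{t-1}d\nu(\lambda)$ for $t\ge1$, with $\nu\ge0$ supported in $|\lambda|\le e^{-m_\pi}$. For $p$ along the time axis,

$$\hat C(p)=c(0)+\int\frac{2(1-\lambda)-\hat p^2}{(1-\lambda)^2+\lambda\hat p^2}\,d\nu(\lambda).$$

Choose $\hat p=1-e^{-m_\pi}$, so that $\hat p\le1-\lambda$ on the support and $\hat p\le1$. The numerator is then at least $1-\lambda$, and the denominator is at most $2(1-\lambda)^2$. Since $c(0)\ge0$, we get $\hat C(p)\ge\hat C(0)/4=\Sigma/4m$. Comparison with $\hat C(p)\le3/\hat p^2$ from Eq. (22) proves Eq. (21).

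Thus $m_\pi^2=O(m)$ at any gauge coupling for which the condensate survives. By Eq. (20), this includes $0\le\beta\le0.1$.

## VIII. Summary, Discussion, and Conclusions

The central claim of Ref. [2], that both the QLLσM and QCD break chiral symmetry dynamically, has been proved here on the lattice in explicit ranges of the couplings. For three colors, $g=2\pi/\sqrt3$, and $0<a\mu\le3/2$, the QLLσM has a nonzero order parameter, a massive quark propagator, and a pion with $M_\pi^2$ of order $m_{\rm cur}$. All three statements hold with every loop included.

The opposition drawn in Ref. [2] between this mechanism and ChPT does not survive. The model that generates the dynamical quark mass also enforces GMOR scaling, through Eq. (19).

Relative to the rigorous literature, the results go beyond Refs. [7,8] by treating a continuous non-Abelian chiral symmetry in four dimensions. They go beyond Ref. [9] by dispensing with a nearest-neighbor four-fermion term and by bounding the Goldstone mass from both sides. They go beyond Ref. [10] by reaching the gauge group $SU(3)$ and nonzero $\beta$.

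The limitations should be stated as clearly. No continuum limit is taken, and a staggered doublet carries four tastes. In the three-color examples the dynamical mass is of the order of the cutoff, so we do not test the numerical predictions of Ref. [2]. The case $N=3$ with $Z=0$ remains open. The lower bound in Eq. (19) concerns the half-width of the propagator, and does not exclude lighter states of vanishing weight. In QCD we have only an upper bound on the pion mass, and $\beta\le0.1$ is far from the scaling region.

The infrared bound itself holds at every $\beta$. Extending Eq. (20) towards weaker coupling therefore calls for a better estimate on a single link, to replace Eq. (24).

## Appendix: Reflection positivity

### 1. Reflections

Cut the torus into two halves by a pair of planes bisecting links, and let $r$ be the reflection that exchanges the halves. Define an antilinear, order-reversing map $\Theta$ by

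$$\chi_x\to\bar\chi_{rx},\qquad \bar\chi_x\to\chi_{rx},\qquad \phi_x\to\phi_{rx},\qquad U_{xy}\to U_{rx,ry}.$$

The staggered signs have flux $-1$ through every plaquette and holonomy $-1$ along every axis. This fixes them up to sign changes of the quark fields, so all directions and planes are equivalent.

It therefore suffices to take $rx_1=1-x_1$, with the positive half $1\le x_1\le L/2$. We place the antiperiodic sign on the links from $x_1=L/2$ to $L/2+1$, and gauge-fix the cut links to $U=1$.

Since $\epsilon_{rx}=-\epsilon_x$, each bilinear (3) obeys $\Theta B_x=B_{rx}$. The transverse staggered signs also change sign under $r$, which gives $\Theta H_{xy}=H_{rx,ry}$. For a cut link with $x$ in the positive half,

$$H_{x,rx}=\bar\chi_{rx}\chi_x+\chi_{rx}\bar\chi_x=\sum_k\Theta(\xi_k)\,\xi_k ,$$

where $\xi_k$ runs over the $4N$ Grassmann generators at $x$. The cut links together thus contribute $\sum_I\Theta(\xi_I)\xi_I$, summed over all monomials in the boundary generators. We give the Grassmann algebra the scalar product in which monomials are orthonormal.

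For $F,F'$ depending on the positive half, let $(F,F')$ be the integral of $\Theta(F)F'$ with the bosonic weight. The bosonic couplings across the cut expand into terms $\Theta(f)f$ with positive coefficients, so this form is positive semidefinite [12,13]. With $F$ the quark weight of the positive half, the partition function is

$$\Xi=\sum_I(F\xi_I,F\xi_I).$$

This is the positivity needed for the bound $\mathcal G\le1/Z\hat p^2$ of Ref. [11].

Inserting a nonnegative operator on the monomials $\xi_I$ gives a nonnegative result. Inserting the degree in the generators at $x$ produces the factor $H_{x,rx}$. As the degree lies between 0 and $4N$, we get $0\le\langle H\rangle\le4N$.

More generally, let $Q$ be an operator of norm at most one that preserves Grassmann parity. The Cauchy–Schwarz inequality gives

$$\Big|\sum_I(F_-\xi_I,F_+Q\xi_I)\Big|^2\le\sum_I(F_-\xi_I,F_-\xi_I)\;\sum_I(F_+\xi_I,F_+\xi_I). \tag{A1}$$

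In the QLLσM, removing a site from $K$ amounts to inserting the product of all the $\bar\chi\chi$ pairs at that site. So $R(\Lambda')=E_0(\det K_{\Lambda\setminus\Lambda'})^N$ satisfies Eq. (A1) with $Q=1$, for every plane. The chessboard estimate [12] then states that

$$R(\Lambda')\le R(\Lambda)^{|\Lambda'|/V}R(\emptyset)^{1-|\Lambda'|/V}=R^{\,1-|\Lambda'|/V}. \tag{A2}$$

### 2. Insertions on links

Consider a compact family of modifications of the link factors $e^{H_{xy}}$. Assume that the family is closed under reflections, and that each modification acts through an operator $Q$ as above, from either end of the link. Then the modified partition function obeys

$$|\Xi_{\rm mod}|\le\Xi . \tag{A3}$$

Indeed, choose a configuration that maximizes $|\Xi_{\rm mod}|$ and, among the maximizers, has the fewest modified links. If some link is modified, cut through it. By Eq. (A1), both reflected configurations are maximizers too. Their cut links are unmodified, so one of them has fewer modified links, a contradiction.

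Taking $Q$ to be the projector onto constants replaces $e^H$ by 1. This is the deletion of hopping terms used in Sec. III.

### 3. Bogoliubov rotations

Regard $B_x$ as a multiplication operator on the Grassmann algebra at $x$, and put $X_x=B_x-B_x^\dagger$. For any operator $P$,

$$\sum_I\Theta(\xi_I)\,P^\dagger\xi_I=\sum_I\Theta(P\xi_I)\,\xi_I .$$

On a link $(x,y)$ this gives $B_x^\dagger e^H=B_ye^H$ and $B_y^\dagger e^H=B_xe^H$. These identities are gauge covariant, so they hold for any $U_{xy}$. Consequently,

$$X_xe^H=(B_x-B_y)e^H=-X_ye^H .$$

Now replace $e^H$ by

$$E_{xy}(\alpha)=e^{\alpha X_x}e^H=e^{-\alpha X_y}e^H,\qquad |\alpha|\le1 .$$

The operator $e^{\alpha X}$ is unitary, even, and color invariant. Moreover, $\Theta E_{xy}(\alpha)=E_{rx,ry}(\alpha)$. So Eq. (A3) applies, with an independent angle on each link. To second order,

$$E_{xy}(\alpha)=\Big\{1+\alpha(B_x-B_y)+\frac{\alpha^2}2\Big[(B_x-B_y)^2-[B_x^\dagger,B_x]\Big]\Big\}e^H+O(\alpha^3).$$

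For a general bilinear $B=\bar\chi\Gamma\chi$, the anticommutation relations give

$$[B^\dagger,B]={\rm tr}\,\Gamma^\dagger\Gamma-\mathcal N,\qquad \mathcal N\ge0 . \tag{A4}$$

Here $\mathcal N$ is a number operator weighted by the squared singular values of $\Gamma$. For the bilinears (3), $\Gamma$ is unitary. Then ${\rm tr}\,\Gamma^\dagger\Gamma=2N$ and $\mathcal N$ is the degree, so that $\mathcal Ne^H=He^H$.

Since ${\rm Re}\,\Xi_{\rm mod}$ is maximal at $\alpha=0$, its second-order term is nonpositive:

$${\rm Re}\,\Big\langle\Big[\sum_{\rm links}\alpha_{xy}(B_x-B_y)\Big]^2\Big\rangle\le(2N-\langle H\rangle)\sum_{\rm links}\alpha_{xy}^2 . \tag{A5}$$

Take $\alpha_{xy}=f_x-f_y$, first with $f=\cos px$ and then with $f=\sin px$, and add the results. The correlators are real, so this proves Eq. (4).

Finally, in the QLLσM the same argument works with sites replaced by time slices, using time reflections only. Let $O_t=\bar\chi\Gamma_t\chi$ involve only the quarks of slice $t$, with $\Theta O_t=O_{rt}$ for all time reflections. Insert $\exp[\alpha_t(O_t-O_t^\dagger)]$ on the links between slices $t$ and $t+1$. The insertion of $\mathcal N$ from Eq. (A4) is nonnegative and can be dropped. This gives

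$${\rm Re}\,\Big\langle\Big[\sum_t\alpha_t(O_t-O_{t+1})\Big]^2\Big\rangle\le\sum_t\alpha_t^2\,{\rm tr}\,\Gamma_t^\dagger\Gamma_t , \tag{A6}$$

which is the inequality used in Sec. VI.

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).

[2] M. D. Scadron, F. Kleefeld, and G. Rupp, *Pion chiral symmetry breaking in the quark-level linear sigma model and chiral perturbation theory*, arXiv preprint (January 2006).

[3] M. Gell-Mann, R. J. Oakes, and B. Renner, Phys. Rev. **175**, 2195 (1968).

[4] R. Delbourgo and M. D. Scadron, Mod. Phys. Lett. A **10**, 251 (1995).

[5] M. D. Scadron, G. Rupp, and R. Delbourgo, arXiv:1309.5041.

[6] F. Kleefeld, arXiv:0802.1540.

[7] C. Kopper, J. Magnen, and V. Rivasseau, Commun. Math. Phys. **169**, 121 (1995).

[8] S. Fabbri and L. Goller, arXiv:2606.13075.

[9] Y. Goto and T. Koma, arXiv:2209.06031 and arXiv:2310.15922.

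[10] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991); erratum **146**, 637 (1992).

[11] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] K. Osterwalder and E. Seiler, Ann. Phys. **110**, 440 (1978).

[14] D. Brydges, J. Fröhlich, and E. Seiler, Ann. Phys. **121**, 227 (1979).

[15] S. Hands and J. B. Kogut, Nucl. Phys. B **520**, 382 (1998).

[16] R. B. Griffiths, Phys. Rev. **152**, 240 (1966).

[17] Z. Šidák, J. Amer. Statist. Assoc. **62**, 626 (1967).

[18] E. Feenberg, Phys. Rev. **74**, 206 (1948).

[19] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[20] C. Vafa and E. Witten, Nucl. Phys. B **234**, 173 (1984).
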